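\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\ut}{u^\theta}
\newcommand{\ot}{\omega^\theta}

\begin{document}
\title[Axi-symmetric flows with logarithmically small swirl]
{On the 3-D axi-symmetric Navier-Stokes system with logarithmically small swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 3-D axi-symmetric Navier-Stokes system is globally well-posed if
$\|ru_0^\theta\|_{L^\infty}\leq c/\log M$, where $c$ is an absolute constant and $M\geq e$ measures the
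initial data in scaling invariant norms only. We also prove that a strong solution stays regular if
$|ru^\theta|\leq c|\log r|^{-1}$ near the axis. The best exponent previously known in this criterion was $5/4$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the global regularity of axi-symmetric viscous flows whose swirl is small, while the
rest of the velocity may be large. The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
\pa_tu+u\cdot\na u-\Delta u+\na p=0,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0
\end{equation}
in $\R^+\times\R^3$. A norm is called critical if it is invariant under the scaling
$u\mapsto\lambda u(\lambda^2t,\lambda x)$.

In cylindrical coordinates, an axi-symmetric solution is written $u=b+\ut e_\theta$ with $b=u^re_r+u^ze_z$,
the three components being independent of $\theta$. With $\omega=\operatorname{curl}u$, we set
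$$\G=r\ut,\quad \eta=\frac{\ot}r,\quad J=\frac{\omega^r}r=-\frac{\pa_z\G}{r^2},\quad W=\frac{u^r}r,\quad
D_t=\pa_t+b\cdot\na,\quad L_\pm=\Delta\pm\frac2r\pa_r.$$
Then \eqref{NS} gives
\begin{equation}\label{sys}
\left\{\begin{aligned}
&(D_t-L_-)\G=0,\qquad (D_t-L_+)\eta=-2r^{-2}\G J,\\
&(D_t-L_+)J=r^{-1}(\pa_r\G\,\pa_zW-\pa_z\G\,\pa_rW),\\
&L_+W=\pa_z\eta,\qquad \pa_ru^z=r(\pa_zW-\eta).
\end{aligned}\right.
\end{equation}
The spaces $L^p(\Omega)$ refer to the half-plane $\Omega=\{r>0,\ z\in\R\}$ with the measure $drdz$, and $L^p$
refers to $\R^3$.

Without swirl, global regularity is due to Ladyzhenskaya \cite{La} and to Ukhovskii and Yudovich \cite{UY}.
Gallay and \v Sver\'ak \cite{GS} reached the critical class $\ot_0\in L^1(\Omega)$. Liu and Zhang \cite{LZ}
allowed a small swirl in this class. They proved global well-posedness when $\eta_0\in L^1$,
$\ut_0/r\in L^{3/2}$, $\G_0\in L^q\cap L^\infty$ for some finite $q$, and $\|\G_0\|_{L^\infty}$ is small enough.
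Their threshold depends on the supercritical norm $\|\G_0\|_{L^q}$ and, through the local existence time, on
the profile of $\ot_0$. See \cite{Liu} for further progress in critical spaces.

A second line of work starts from the maximum principle for $\G$ (see \cite{CL}) and asks how fast $\G$ has
to vanish on the axis. Chen, Fang and Zhang \cite{CFZ} showed that any positive power of $r$ gives
regularity. The condition $|\G|\lesssim|\log r|^{-k}$ was shown to suffice for $k=2$ by Lei and Zhang
\cite{LeZ}, for $k=3/2$ by Wei \cite{Wei}, and for $k=5/4$, with a small constant, by Palasek \cite{Pa}; see
also Zhou \cite{Zh}. The last three papers also give global solutions if
$\|\G_0\|_{L^\infty}\leq c(\log(e+M_0))^{-k}$, where $M_0$ is a product of subcritical and supercritical norms
of finite energy data. Palasek \cite[Remark 1.3]{Pa} lists as an open problem the existence of such a
condition with critical norms only. A local criterion, with a threshold of power type in the local
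scaling invariant quantities, was obtained by Lei and Ren \cite{LR}.

Our first theorem lowers the exponent to $k=1$.

\begin{thm}\label{thm1}
There is an absolute constant $c_0>0$ with the following property. Let $u_0\in H^2$ be axi-symmetric and
divergence free, with $\G_0\in L^\infty$. If the lifespan $T^\star$ of the strong solution is finite, then
$$\liminf_{\rho\to0}\ |\log\rho|\sup_{r\leq\rho,\ z\in\R,\ t<T^\star}|\G|>c_0.$$
In particular, $T^\star=\infty$ if $|\G|\leq c_0|\log r|^{-1}$ for all $t<T^\star$ and $r\leq r_0$, with some
$r_0\in\,]0,1[$.
\end{thm}

The second theorem has the same exponent and involves only critical norms. We write
$\|u\|_{\dot M}^2=\sup_{x,R}R^{-1}\int_{\cB_R(x)}|u|^2$, where $\cB_R(x)$ is the ball with center $x$ and radius
$R$. This Morrey norm is bounded by $C\|u\|_{L^{3,\infty}}$.

\begin{thm}\label{thm2}
There are absolute constants $c_0,C>0$ with the following property. Let $u_0$ be axi-symmetric and
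divergence free, and assume one of the following:
\begin{itemize}
\item[(i)] $\ot_0\in L^1(\Omega)$, $\ut_0\in L^2(\Omega)$, $r^{-\frac3{10}}\ut_0\in L^{\frac{20}{13}}(\Omega)$, $b_0$
is given by the Biot-Savart law, and $M=e+\|\ot_0\|_{L^1(\Omega)}+\|\ut_0\|_{L^2(\Omega)}$;
\item[(ii)] $u_0\in L^3$ and $M=e+\|u_0\|_{\dot M}$.
\end{itemize}
If
\begin{equation}\label{small}
\|r\ut_0\|_{L^\infty}\leq\frac{c_0}{\log M},
\end{equation}
then the unique local mild solution, given by \cite{LZ} in case {\rm(i)} and by \cite{Ka} in case {\rm(ii)}, is
global, and $\|u(t)\|_{L^\infty}\leq M^Ct^{-1/2}$ for all $t>0$. In case {\rm(i)} we also have
$\|\ot(t)\|_{L^1(\Omega)}+\|\ut(t)\|_{L^2(\Omega)}\leq M^C$.
\end{thm}

\begin{rmk}
\begin{itemize}
\item By H\"older's inequality, case {\rm(i)} contains the class of data of \cite[Theorem 1.2]{LZ}, and
$\|\ut_0\|_{L^2(\Omega)}\leq C\|\ut_0/r\|_{L^{3/2}}^{3/4}\|\G_0\|_{L^\infty}^{1/4}$. The hypothesis $\G_0\in L^q$
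and the dependence on the profile are removed.

\item The proofs in \cite{LeZ,Wei,Pa,Zh} rest on $L^2$ energy estimates. We estimate $J$ and $\eta$ in $L^\infty$
instead. From the velocity on the axis we construct a radius for the vortex core, which depends on $z$ and
$t$. In terms of this radius, $\G$ and $J$ obey pointwise bounds, and $\eta$ obeys a space-time Hardy
inequality, all without logarithmic loss. The equation for the radius is modelled on the Burgers vortex;
a reduction to the axis was also used by Hou and Li \cite{HL}. The pair $(J,\eta)$ comes from
\cite{CFZ,LeZ}. We also use Bernstein's method and the iterations of De Giorgi and Moser.

\item One logarithm is lost in estimating $\na W$ by $\eta$, and one in passing from exponential
integrability of $\eta$ to boundedness. The source of $\eta$ is quadratic in $\G$, whence $k=1$. We do not
reach $k<1$, and we do not settle whether smallness of $\G_0$ below an absolute constant suffices
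(see \cite{BH}).
\end{itemize}
\end{rmk}

Throughout, $C$ and $c$ denote positive absolute constants.

\section{Preliminaries}

\subsection{Some known results}
A bounded mild solution is a bounded solution of the Duhamel formulation of \eqref{NS}.

\begin{lem}[Section 4 of \cite{KNSS}]\label{smooth}
A mild solution on $[t_0,t_1]$ with $|u|\leq B$ is smooth for $t>t_0$, and $|\na^ku|\leq C_kB^{k+1}$ for
$t\geq t_0+B^{-2}$.
\end{lem}

\begin{lem}[\cite{Le,JS}]\label{uloc}
Let $u$ be a smooth bounded mild solution on $[t_0,t_1]$. Assume that
$\sup_x\int_{\cB_R(x)}|u(t_0)|^2\leq\alpha R$ with $\alpha\geq1$, and that $t_1-t_0\leq c\alpha^{-2}R^2$. Then
$$\sup_x\Bigl(\sup_{t_0\leq t\leq t_1}\int_{\cB_R(x)}|u|^2+\int_{t_0}^{t_1}\!\!\int_{\cB_R(x)}|\na u|^2\Bigr)\leq C\alpha R.$$
\end{lem}

This is the a priori estimate for local Leray solutions. Its proof uses only the local energy inequality and
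the representation of the pressure by Riesz transforms, and both hold for smooth bounded mild solutions.

\begin{lem}[Theorem 1.1 of \cite{LZ}]\label{local}
For data as in Theorem \ref{thm2}{\rm(i)}, the equations for $(\ot,\ut)$ have a unique mild solution on a maximal
interval $[0,T^\star[$. The triple $(\ot,\ut,r^{-\frac3{10}}\ut)$ is continuous on this interval with values in
$L^1(\Omega)\times L^2(\Omega)\times L^{\frac{20}{13}}(\Omega)$, and on $]0,T^\star[$ with values in $L^\infty$.
Moreover, $t\|\ot\|_{L^\infty}+\sqrt t\|\ut\|_{L^\infty}\to0$ as $t\to0$.
\end{lem}

We need three complements, whose analogues for Kato's $L^3$ solutions are classical.

First, $\sqrt t\|u(t)\|_{L^\infty}\to0$ as $t\to0$, because
$\|b\|_{L^\infty}^2\leq C\|\ot\|_{L^1(\Omega)}\|\ot\|_{L^\infty}$ by \cite[Proposition 2.3]{GS}.

Second, $u$ is a bounded mild solution on compact subintervals of $]0,T^\star[$. Indeed, the difference of the
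two sides of Duhamel's formula is bounded, divergence free and curl free, hence constant in $x$. The constant
is zero, because the averages of $u(t)\in L^4(\Omega)$ and of the Duhamel integral over large balls tend to zero.

Third, if $T^\star<\infty$, then $u$ is unbounded near $T^\star$. Otherwise the semigroup estimates of
\cite[Proposition 2.2]{LZ} and the singular Gronwall lemma would bound $\|\ut\|_{L^4(\Omega)}$ and
$\|r^{-\frac3{10}}\ut\|_{L^2(\Omega)}$, since the equation for $\ut$ is linear once $b$ is given. They would then
bound $\|\ot\|_{L^{4/3}(\Omega)}$. These three norms give a lower bound for the existence time in
\cite[Section 3]{LZ}.

All the solutions in Theorems \ref{thm1} and \ref{thm2} satisfy
\begin{equation}\label{max}
\|\G(t)\|_{L^\infty}\leq\|\G_0\|_{L^\infty}.
\end{equation}
To see this for rough data, let $h=(|\G|-k)_+$ with $k\geq0$. Since $h$ vanishes on the axis,
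\begin{equation}\label{weight}
\frac d{dt}\int h^2\varphi\,dx\leq\int h^2(b\cdot\na\varphi+L_+\varphi)\,dx
\end{equation}
for the smooth positive axi-symmetric weights $\varphi$ used in this paper. Take $k=\|\G_0\|_{L^\infty}$ and
$\varphi=\exp(-\sqrt{1+|x|^2})$, and apply Gronwall's lemma, noting that $\|u(t)\|_{L^\infty}$ is integrable at $0$.

Finally, $b=\int_\Omega\mathcal K(r,z,\bar r,\bar z)\ot(\bar r,\bar z)\,d\bar rd\bar z$, where
\begin{equation}\label{kernel}
|\mathcal K|\leq C\min\bigl(D^{-1},\bar rD^{-2}\bigr),\qquad D=|(r,z)-(\bar r,\bar z)|.
\end{equation}
The first bound is in \cite[Section 2]{GS}. The second follows from the 3-D Biot-Savart law for a circle of
length $2\pi\bar r$ at distance $D$.

\subsection{The estimate of $\na W$ in terms of $\eta$}
We write $\cB_\rho=\cB_\rho(0)$. A smooth axi-symmetric function can be viewed as a smooth function on
$\R^4\times\R$, radial in the first variable. Then $L_+$ is the Laplacian of $\R^5$.

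\begin{lem}\label{ell}
Let $B\geq2$, $H\geq1$ and $0<d<1<\rho$. If $|u|\leq B$, $|\eta|\leq H$ and $|\na\eta|\leq CB^4$ in $\cB_\rho$, then
$|\na W|\leq C(H\log B+Bd^{-2})$ in $\cB_{\rho-d}$.
\end{lem}

\begin{proof}
We work in $\R^5$. Let $\cB$ be the ball of radius $d$ centered at the point $x$ under consideration, and let
$W_1=\pa_z\Delta^{-1}(\mathbf 1_{\cB}\eta)$. Then $|W_1|\leq CHd$ in $\cB$, and
$$|\na W_1(x)|\leq CH+C\int_0^d\min(H,B^4\tau)\frac{d\tau}\tau\leq CH\log B.$$
By \eqref{sys}, $W-W_1$ is harmonic in $\cB$. Since $|W|\leq B/r$, the average of $|W|$ over $\cB$ is at most $CB/d$.
Hence $|\na(W-W_1)(x)|\leq C(Bd^{-2}+H)$.
\end{proof}

\subsection{The radius of the vortex core}
In the next lemma, $a$ will be the velocity on the axis and $v^{-1/2}$ the radius of the core. A dot denotes
the derivative $\pa_t+a\pa_z$.

\begin{lem}\label{core}
There is an absolute constant $C_0\geq1$ with the following property. Let $K\geq1$ and $A\geq50K$. Let $a(t,z)$ be
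smooth on $[t_0,0]\times\R$, with $|a_z|\leq11A$ and $|a_{zz}|\leq2A$. Then there is a smooth function $v(t,z)$ such
that, with $\s=A^2/v^2$,
\begin{gather}
1\leq v\leq24A,\qquad |v_z|\leq C_0A=C_0v\sqrt\s,\qquad |v_{zz}|\leq C_0v\s,\label{v1}\\
\dot v/v=a_z-\alpha v+\beta K\s\quad\text{with functions }\alpha,\beta\in[\tfrac12,2].\label{v2}
\end{gather}
\end{lem}

\begin{proof}
Solve $\dot q=a_zq-q^2+KA^2/q$, $q(t_0)=A$, along the characteristics. The interval $[2,12A]$ is invariant.
The function $j=q_z$ satisfies
$$\frac{d}{dt}j=a_{zz}q-(2q+KA^2q^{-2})j,\qquad j(t_0)=0,$$
along the characteristics, so that $|q_z|\leq A$.

We regularize $q$ at the scale $q/A$. Let $\chi\geq0$ be smooth, even, supported in $[-1,1]$, nonincreasing on
$[0,1]$, and of integral $1$. For a small $\delta>0$ put
$$v(t,z)=\frac A\delta\int\chi(\zeta)\,dy,\qquad \zeta=\frac{A(z-y)}{\delta q(t,y)}.$$
The constants in $O(\cdot)$ below are absolute. Each $\zeta\in[-1,1]$ corresponds to exactly one $y$, and there
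$$q(y)=(1+O(\delta))q(z),\qquad \frac A\delta\,|dy|=(1+O(\delta))q(z)\,|d\zeta|.$$
Hence $v=(1+O(\delta))q$ and $|\pa_z^kv|\leq C(A/\delta q)^kq$ for $k=1,2$. Next,
$$\bigl(\pa_t+a(z)\pa_z+a(y)\pa_y\bigr)\zeta=\zeta\Bigl(\frac{a(z)-a(y)}{z-y}-\frac{\dot q}q(y)\Bigr)
=\zeta\Bigl(q(y)-\frac{KA^2}{q(y)^2}+O(\delta q)\Bigr),$$
and $a_z(y)-a_z(z)=O(\delta q)$. Since $\int\pa_y(a(y)\chi(\zeta))\,dy=0$, we obtain
$$\dot v-a_zv=\frac A\delta\int\bigl(-\zeta\chi'(\zeta)\bigr)\Bigl(-q(y)+\frac{KA^2}{q(y)^2}\Bigr)dy+O(\delta q^2).$$
The function $-\zeta\chi'$ is nonnegative and has integral $1$. The right-hand side therefore equals
$-(1+O(\delta))v^2+(1+O(\delta))KA^2/v$. It remains to fix $\delta$ small, independently of $K$.
\end{proof}

From now on $K=100C_0$.

\section{Pointwise estimates near the axis}\label{sec3}

In this section and the next one, $c_1\in\,]0,1[$ is an absolute constant, which is fixed in the proof of Lemma
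\ref{drop}. The constants $C$ do not depend on it. The parameter $B$ is large, depending on $c_1$, and $o(1)$
denotes a quantity which tends uniformly to $0$ as $B\to\infty$. We put
$$\e=\frac{c_1}{\log B},\qquad d=\frac1{(\log B)^2},\qquad Q_\rho=[-\rho^2,0]\times\overline{\cB_\rho}.$$
We consider an axi-symmetric mild solution on $[-20,0]\times\R^3$ such that
\begin{equation}\label{H1}
|u|\leq B\quad\text{everywhere},\qquad |\G|\leq\e\quad\text{for }r\leq4.
\end{equation}
Since $\ut$, $\omega^r$ and $\ot$ vanish on the axis, Lemma \ref{smooth} and Taylor's formula in $r$ give
\begin{equation}\label{crude}
|\G|\leq CB^2r^2,\qquad |J|+|\eta|\leq CB^3,\qquad |\na\eta|\leq CB^4\qquad\text{in }Q_4.
\end{equation}
Suppose that
\begin{equation}\label{H2}
|\eta|\leq H\ \text{ in }Q_\rho,\qquad 3\leq\rho\leq4,\qquad B^{8/5}\leq H\leq B^4.
\end{equation}
By Lemma \ref{ell}, $|\na W|\leq A$ and $|\eta|\leq A$ in $Q_{\rho-d}$, where $A=C_1H\log B$ and $C_1\geq1$ is absolute.

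On the axis $\pa_zu^z=-2W$, so that $|\pa_z^2u^z|\leq2A$ on the axis in $Q_{\rho-d}$. Taylor's formula then gives
$|\pa_zu^z|\leq3A$ at the origin. We cut off $\pa_z^2u^z|_{r=0}$ in $z$ and integrate twice from $z=0$. This produces
a function $a$ on $[-(\rho-d)^2,0]\times\R$ which satisfies the hypotheses of Lemma \ref{core} and equals
$u^z|_{r=0}$ for $|z|\leq\rho-2d$. Let $v$ and $\s$ be given by that lemma, and set
$$s=r^2v,\qquad \phi=\frac s{1+s},\qquad \Psi=(1+s)^{-1/2},\qquad V=v(1+s)^{-3/2}.$$

In $Q_{\rho-2d}$ we have, by \eqref{sys},
\begin{equation}\label{taylor}
|2W+a_z|\leq2Ar=2\sqrt{vs\s}\leq\frac v4+4s\s,\qquad |u^z-a|\leq Ar^2.
\end{equation}
Now $D_t\log s=2W+\dot v/v+(u^z-a)v_z/v$. Thus \eqref{v1} and \eqref{v2} yield
\begin{equation}\label{Ds}
D_t\log s=-\alpha_1v+\beta K\s+E,\qquad \tfrac14\leq\alpha_1\leq\tfrac94,\qquad |E|\leq5C_0s\s.
\end{equation}
We shall also use
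\begin{equation}\label{ds}
|\pa_rs|^2=4sv,\qquad |\pa_zs|\leq C_0s\sqrt\s,\qquad |L_-s|\leq C_0s\s,\qquad L_+s=L_-s+8v.
\end{equation}

\begin{prop}\label{point}
Under \eqref{H1} and \eqref{H2}, we have in $Q_{\rho-4d}$
\begin{equation}\label{pw}
|\G|\leq6\e\phi,\qquad |J|\leq C\e A\Psi,\qquad |(D_t-L_+)\eta|\leq C\e^2AV.
\end{equation}
\end{prop}

\begin{proof}
The third estimate follows from the first two and \eqref{sys}. To localize, we use for $1\leq\rho'\leq4$ the function
$$P=P_{\rho'}=1+\exp\bigl(B^{1/30}(|x|^2-\rho'^2)\bigr)+\exp\bigl(-B^{1/30}(t+\rho'^2)\bigr).$$
It satisfies $P\leq3$ in $Q_{\rho'}$, and $P\geq B^{10}$ on the parabolic boundary of $Q_{\rho'+d}$. Since $v^2\s=A^2$,
we have $v+\s\geq A^{2/3}\geq B^{32/30}$. Consequently, in $Q_4$,
\begin{equation}\label{P}
|D_tP|+|\na^2P|+\frac{|\pa_rP|}r+\frac{|\na P|^2}P\leq CB^{31/30}P=o(1)(v+\s)P.
\end{equation}

\noindent$\bullet$ \underline{The estimate of $\G$.}
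We have $(D_t-L_-)\phi=\phi'(D_t-L_-)s-\phi''|\na s|^2$. For $s\leq1$, \eqref{Ds} and \eqref{ds} give
$$(D_t-L_-)\phi\geq s\phi'\Bigl(-\frac94v+\frac K2\s-6C_0\s+\frac{8v}{1+s}\Bigr)\geq\frac12(v+\s)\phi.$$
Take $P=P_{\rho-3d}$. Since $|\pa_r\phi|\leq2\phi/r$ and $|\pa_z\phi|\leq C_0\sqrt\s\phi$, it follows from \eqref{P} that
$(D_t-L_-)(P\phi)>0$ in $Q_{\rho-2d}\cap\{0<s\leq1\}$. The inequality $|\G|\leq2\e P\phi$ holds on the axis and for
$s\geq1$. By \eqref{crude} and $v\geq1$, it also holds on the parabolic boundary of $Q_{\rho-2d}$. The maximum
principle extends it to $Q_{\rho-2d}$. Hence $|\G|\leq6\e\phi$ in $Q_{\rho-3d}$.

\smallskip
\noindent$\bullet$ \underline{The estimate of $J$.}
We work in $Q_{\rho-3d}$ and put
$$g=\frac\G{\e\phi},\qquad \tilde J=\frac J{\e A},\qquad \kappa=v+(1+s)\s.$$
The function $g$ is smooth across the axis, and $|g|\leq6$. Since $L_-+\frac4r\pa_r=L_+$, it solves
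$$(D_t-L_+)g=2X\cdot\na g-\frac{(D_t-L_-)\phi}\phi\,g,\qquad
X=-\frac{2rv}{1+s}e_r+\frac{v_z}{v(1+s)}e_z.$$
By \eqref{v1}, \eqref{Ds} and \eqref{ds}, the quantities $|X|^2$, $|(D_t-L_-)\phi|/\phi$ and $|\na\Psi|^2/\Psi^2$ are all
bounded by $C\kappa$. In particular,
\begin{equation}\label{g2}
(D_t-L_+)g^2\leq-|\na g|^2+C\kappa.
\end{equation}
The same formulas give
\begin{equation}\label{Psi}
\frac{(D_t-L_+)\Psi}\Psi\geq\frac{sv}{8(1+s)}+\frac{4v}{1+s}-\frac{3sv}{(1+s)^2}-C(1+s)\s\geq\frac v8-C(1+s)\s.
\end{equation}
Next, $\phi/r\leq\sqrt v\,\Psi$ and $|\na\phi|/r\leq\phi'(2v+C_0Ar)\leq C\kappa\Psi$. So the equation for $J$ implies
\begin{equation}\label{Jeq}
|(D_t-L_+)\tilde J|\leq r^{-1}|\na(\phi g)|\leq\bigl(\sqrt v\,|\na g|+C\kappa\bigr)\Psi.
\end{equation}
Finally, the identity $J=-\e r^{-2}\pa_z(\phi g)$ reads $\tilde J=-\pa_zg/(\sqrt\s(1+s))-g\phi'v_z/A$. Hence
\begin{equation}\label{coer}
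|\pa_zg|\geq\sqrt\s\,(1+s)\bigl(|\tilde J|-C\Psi\bigr).
\end{equation}

Take $P=P_{\rho-4d}$, fix a sign, and let $S$ be the maximum of $(\pm\tilde J/\Psi+g^2)/P$ over $Q_{\rho-3d}$. Suppose
that $S$ exceeds a large absolute constant. By \eqref{crude} and \eqref{v1}, the maximum is not attained on the
parabolic boundary. At a point where it is attained, the function
$$F=\pm\tilde J+\Psi g^2-SP\Psi$$
reaches its maximum value $0$. Thus $(D_t-L_+)F\geq0$ there. This is true on the axis too, since $L_+$ is the
Laplacian of $\R^5$. Let $n\geq S$ be the value of $SP$ at this point, so that $n/2\leq n-g^2\leq n$. From \eqref{P} and
\eqref{g2}--\eqref{Jeq} we get
\begin{align*}
0\leq\Psi^{-1}(D_t-L_+)F&\leq-|\na g|^2+C\sqrt\kappa\,|\na g|+C\kappa-\frac n{16}v+Cn(1+s)\s+o(1)n\kappa\\
&\leq-\frac12|\na g|^2-\frac n{32}v+Cn(1+s)\s.
\end{align*}
On the other hand, $|\tilde J|\geq n\Psi/2$ at this point, so \eqref{coer} gives $|\na g|^2\geq n^2(1+s)\s/16$. For large
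$n$ this is a contradiction. Hence $S\leq C$, and $|\tilde J|\leq C\Psi$ in $Q_{\rho-4d}$.
\end{proof}

\section{{\it A priori} estimates with logarithmically small swirl}

Both theorems will be deduced from the following statement.

\begin{prop}\label{key}
There are absolute constants $c_1,B_1>0$ with the following property. Let $B\geq B_1$, and let $u$ be an
axi-symmetric mild solution on $[-20,0]\times\R^3$ which satisfies \eqref{H1} and
\begin{equation}\label{H3}
|\G|\leq B^{1/10},\qquad
\sup_x\Bigl(\sup_t\int_{\cB_4(x)}|u|^2+\int_{-20}^0\int_{\cB_4(x)}|\na u|^2\Bigr)\leq B^{1/10}.
\end{equation}
Then $\|u(0)\|_{L^\infty}\leq B^{0.99}$.
\end{prop}

We need two lemmas, in which we keep the notation of Section \ref{sec3}.

\begin{lem}\label{wlem}
Assume \eqref{H1} and \eqref{H2}. There are an absolute constant $\mu_0>0$, a Lipschitz axi-symmetric function $w$ with
$|w|\leq2$, and a function $G(t,z,s)$, such that
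\begin{equation}\label{w}
D_tw-\frac2r\pa_rw+\mu_0|\na w|^2\leq-vG\quad\text{a.e. in }Q_{\rho-2d}.
\end{equation}
Moreover, $|G|\leq C$, $G=0$ for $s>1$, and $\int_0^1G\,ds\geq\frac12$ for all $(t,z)$.
\end{lem}

\begin{lem}\label{drop}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. Then $|\eta|\leq\frac34H$ in $Q_{\rho-605d}$.
\end{lem}

We first show how they imply the proposition.

\begin{proof}[Proof of Proposition \ref{key}]
Fix a point $x_0$ at distance $r_0$ from the axis. After a translation, its vertical coordinate is $0$. We claim that
\begin{equation}\label{claim}
|\ut(0,x_0)|\leq B^{0.9},\qquad |\ot(0,\cdot)|\leq3B^{8/5}\ \text{ in }\cB_{1/4}(x_0).
\end{equation}

Let $r_0\leq1$. By \eqref{crude}, \eqref{H2} holds with $H=B^4$ and $\rho=4$. We apply Lemma \ref{drop} at most
$C\log B$ times. The radius decreases by at most $C/\log B$ in total, so that $|\eta|\leq B^{8/5}$ in $Q_3$.
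Proposition \ref{point} with $H=B^{8/5}$ then gives $|\ut|\leq6\e\sqrt v\leq CA^{1/2}\leq B^{0.9}$ in $Q_2$.

Let $r_0>1$. The first bound in \eqref{claim} follows from \eqref{H3}. In $[-1,0]\times\cB_{1/2}(x_0)$, the function
$f=r_0\eta$ solves
$$\pa_tf+\Bigl(b-\frac2re_r\Bigr)\cdot\na f-\Delta f=\pa_zh,\qquad h=\frac{r_0\G^2}{r^4},\qquad |h|\leq16B^{1/5}.$$
The drift is divergence free there and bounded by $2B$. Put $\bar f=(f^2+B^{2/5})^{1/2}$, and let $\chi$ be a
parabolic cut-off function. Testing with $\chi^2\bar f^{\ell-2}f$ for $\ell\geq2$ gives
$$\|\chi\bar f^{\ell/2}\|_{L^{10/3}_{t,x}}^2\leq C\ell^2B\|\chi\|_{C^1}^2\iint_{\operatorname{supp}\chi}\bar f^\ell.$$
We run Moser's iteration with $\ell_j=2(5/3)^j$, for which $\sum_{j\geq0}1/\ell_j=5/4$. It yields
$|f(0,\cdot)|\leq CB^{5/4}\|\bar f\|_{L^2_{t,x}}\leq CB^{29/20}$ in $\cB_{1/4}(x_0)$. This proves \eqref{claim}.

Since $-\Delta b=\operatorname{curl}(\ot e_\theta)$, we have for $\tau\leq1/4$
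$$|b(0,x_0)|\leq C\tau\|\ot(0)\|_{L^\infty(\cB_\tau(x_0))}+C\tau^{-3/2}\|b(0)\|_{L^2(\cB_\tau(x_0))}.$$
For $\tau=B^{-5/8}$ the right-hand side is at most $CB^{79/80}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wlem}]
A weight which increases with $s$ gains from the term $-\frac2r\pa_rw$, but loses from the term $K\s$ in
\eqref{Ds}. We multiply it by a factor $m(t,z)$ which switches it off before $\s$ becomes large.

Let $\gamma\in\,]0,1/12]$ be a small constant and $N=12\gamma^{-2}$. Solve backward in time
$$\dot m=-Nv(1-m)+12K\s m,\qquad m|_{t=0}=1.$$
Then $0<m\leq1$. By \eqref{v2}, the function $Y=v\,\pa_z\log m$ satisfies $Y|_{t=0}=0$ and
$$\dot Y=\Bigl(\frac{Nv}m-\alpha v+\beta K\s\Bigr)Y-v_z\Bigl(Nv\frac{1-m}m+24K\s\Bigr).$$
The coefficient of $Y$ is at least $\frac12(Nv/m+K\s)$. Hence $|Y|\leq48C_0A$ for $t\leq0$, that is,
$|m_z|\leq48C_0\sqrt\s\,m$. By \eqref{taylor}, \eqref{Ds} and $K=100C_0$, we therefore have for $s\leq1$
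\begin{equation}\label{Dm}
D_tm=-Nv(1-m)+\beta_1K\s m,\qquad D_t\log s=-\alpha_1v+\beta_2K\s,
\end{equation}
with $\beta_1\in[11,13]$ and $\beta_2\in[\frac14,3]$.

For $0\leq s\leq1$ define
$$\xi(s)=\frac{1-s}{(1+\gamma^{-3}s)^2},\qquad \Xi(s)=\gamma^2s(1-s)-\xi(s),\qquad w=m\,\Xi(s)+\gamma(1-s),$$
and let $w=0$ for $s>1$. Distinguishing $s\leq\frac12$ from $s\geq\frac12$, we find $|s\xi'|\leq3\xi+4\gamma^6s$.
Also $\int_0^1\xi\,ds\leq\gamma^3$. Thus, with $C$ independent of $\gamma$,
\begin{equation}\label{Xi}
N\int_0^1\Xi\,ds\geq1,\qquad m|\Xi|+|s\pa_sw|\leq C(m\xi+\gamma s),\qquad \int_0^1|s\pa_sw|\,ds\leq C\gamma.
\end{equation}
Insert \eqref{Dm} into $D_tw=\Xi D_tm+s\pa_sw\,D_t\log s$. For small $\gamma$, the coefficient of $K\s$ is
$$\beta_1m\Xi+\beta_2s\pa_sw\leq-11m\xi+9m\xi+28\gamma^2s-\frac{\gamma s}4\leq-\frac18(m\xi+\gamma s).$$
By \eqref{Xi}, $|\pa_zw|^2\leq C\s(m\xi+\gamma s)$. Moreover, $|\pa_rw|^2\leq C_\gamma v$ and
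$\frac2r\pa_rw=4v\pa_sw$. So if $\mu_0$ is small, depending on $\gamma$, then \eqref{w} holds with
$$G=N(1-m)\Xi+4\pa_sw-3|s\pa_sw|-\gamma\qquad\text{for }s\leq1.$$
Since $\int_0^1\pa_sw\,ds=m-\gamma$, we get $\int_0^1G\,ds\geq(1-m)+4m-C\gamma$. This is at least $\frac12$ once
$\gamma$ is fixed small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{drop}]
\noindent$\bullet$ \underline{A Hardy inequality.}
Let $F$ be Lipschitz, axi-symmetric and compactly supported. On a horizontal plane, let $F_1$ be its value at
$s=1$ and $I=\int_0^\infty|\pa_rF|^2r\,dr$. Then $|F-F_1|^2\leq|\log s|\,I$. Hence
$$\int_0^1GF^2ds\geq\frac14F_1^2-CI,\qquad \int_0^\infty(1+s)^{-3/2}F^2ds\leq C(F_1^2+I).$$
As $ds=2vr\,dr$, integration in $z$ gives
\begin{equation}\label{hardy}
\int vGF^2dx\geq c\int VF^2dx-C\int|\na F|^2dx.
\end{equation}

\noindent$\bullet$ \underline{The weighted energy estimate.}
Fix a sign and put
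$$\lambda=\frac{20\log B}H,\qquad f=\bigl(e^{\lambda(\pm\eta-H/4)}-1\bigr)_+.$$
Then $\lambda\e^2A=20C_1c_1^2$. By convexity and \eqref{pw},
$$(D_t-L_+)f^2+2|\na f|^2\leq Cc_1^2V(f^2+1)\quad\text{in }Q_{\rho-4d}.$$
Let $Q^j=Q_{\rho-(4+j)d}$ for $0\leq j\leq600$. Choose a smooth axi-symmetric cut-off function $\chi$ which equals $1$
on $Q^{j+1}$, vanishes near the parabolic boundary of $Q^j$, and satisfies
$$|\pa_t\chi|+|\na\chi|^2+r^{-1}|\pa_r\chi|\leq Cd^{-2}.$$
We test the inequality with $\varphi=(1+\mu w)\chi^2$, where $0<4\mu\leq\min(1,\mu_0)$. The boundary term on the axis
is $-4\pi\int\varphi f^2|_{r=0}\,dz\leq0$. Thus
$$\frac d{dt}\int\varphi f^2+2\int\varphi|\na f|^2\leq\int f^2\Bigl(D_t-\frac2r\pa_r\Bigr)\varphi
-2\int f\na f\cdot\na\varphi+Cc_1^2\int\chi^2V(f^2+1).$$
Put $F=\chi f$. We have $2\mu\chi^2f|\na f||\na w|\leq\frac14\chi^2|\na f|^2+\mu\mu_0F^2|\na w|^2$, and the integral of
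$V$ over each horizontal plane is $2\pi$. So \eqref{w} gives
$$\frac d{dt}\int\varphi f^2+c\int|\na F|^2+\mu\int vGF^2\leq\frac C{d^2}\int_{\operatorname{supp}\chi}(1+|b|)f^2
+Cc_1^2\int VF^2+C,$$
with constants independent of $\mu$. We apply \eqref{hardy}. We fix $\mu$ so small that its gradient term is absorbed,
and then $c_1$ so small that $Cc_1^2\int VF^2$ is absorbed. Let
$$E_j=\|f\|^2_{L^\infty_tL^2_x(Q^j)}+\|f\|^2_{L^{10/3}(Q^j)},\qquad \Sigma=Q_4\cap\{|\eta|>H/4\}.$$
The inequalities of Sobolev and H\"older now yield
\begin{equation}\label{rec}
E_{j+1}\leq Cd^{-2}\bigl(1+\|u\|_{L^{10/3}(Q_4)}\bigr)|\Sigma|^{1/10}E_j+C.
\end{equation}

\noindent$\bullet$ \underline{The iteration.}
By \eqref{H3}, $\|u\|_{L^{10/3}(Q_4)}\leq CB^{1/20}$. Splitting $\Sigma$ at $r=\tau$ and using $|\ot|=r|\eta|$, we find
$$|\Sigma|\leq C\inf_{\tau>0}\bigl(\tau^2+B^{1/10}(H\tau)^{-2}\bigr)\leq CB^{1/20}H^{-1}\leq B^{-3/2}.$$
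So \eqref{rec} becomes $E_{j+1}\leq B^{-1/20}E_j+C$. Since $f\leq B^{15}$, we have $E_0\leq CB^{30}$, and therefore
$E_{600}\leq C$.

Suppose that $\pm\eta(t,x)>3H/4$ at a point of $Q_{\rho-605d}$. By \eqref{crude}, $\pm\eta(t,\cdot)\geq H/2$ on
$\cB_{B^{-3}}(x)$, so that $f\geq B^5-1$ there. This gives $E_{600}\geq cB$, which is impossible for large $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $T^\star<\infty$, the continuous function $\|u(t)\|_{L^\infty}$ is unbounded on $[0,T^\star[$. For small $\rho$, let
$t_\rho$ be the first time at which it equals $\rho^{-13}$. Then $t_\rho\to T^\star$ as $\rho\to0$. With $\ell=\rho/4$,
consider
$$\bar u(t,x)=\ell u(t_\rho+\ell^2t,\ell x),\qquad -20\leq t\leq0.$$
We have $|\bar u|\leq\|\bar u(0)\|_{L^\infty}=B$, where $B=\rho^{-12}/4$. The energy and the dissipation of $\bar u$ are
at most $C\rho^{-1}\|u_0\|_{L^2}^2$. Together with \eqref{max}, this shows that \eqref{H3} holds for small $\rho$. The
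conclusion of Proposition \ref{key} fails for $\bar u$, so the second condition in \eqref{H1} must fail. Hence
$$\sup_{r\leq\rho,\ t<T^\star}|\G|>\frac{c_1}{\log B}\geq\frac{c_1}{12|\log\rho|}$$
for all small $\rho$. Any $c_0<c_1/12$ has the required property.
\end{proof}

\section{Global well-posedness in critical spaces}

To apply Proposition \ref{key} we need a local energy bound. In case (i) the initial velocity need not be locally
square integrable. The next lemma shows that the loss is only logarithmic.

\begin{lem}\label{start}
Let $u$ be a solution on $]0,1]$ as in case {\rm(i)} of Theorem \ref{thm2}, with $|\G|\leq1$ and
$\sqrt t\|u(t)\|_{L^\infty}\leq\Lambda$. Assume that $\Lambda\geq M$ and that $\Lambda$ exceeds a suitable absolute constant.
Then
\begin{equation}\label{crit}
\sup_{t\leq1}\bigl(\|\ot\|_{L^1(\Omega)}+\|\ut\|_{L^2(\Omega)}^2\bigr)+\int_0^1\|\na\ut\|_{L^2(\Omega)}^2dt\leq\Lambda^{11}.
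\end{equation}
Moreover, at the time $t_1=\Lambda^{-130}$,
\begin{equation}\label{t1}
\sup_x\int_{\cB_R(x)}|u(t_1)|^2\leq CRM^2\log\Lambda\qquad\text{for }1\leq R\leq\Lambda.
\end{equation}
\end{lem}

\begin{proof}
The integrations by parts below are justified by cutting off at infinity, since $u$ and its derivatives are
bounded at positive times. The $L^2(\Omega)$ energy identity for $\ut$ is
$$\frac12\frac d{dt}\|\ut\|_{L^2(\Omega)}^2+\|\na\ut\|_{L^2(\Omega)}^2+\frac12\Bigl\|\frac\ut r\Bigr\|_{L^2(\Omega)}^2
=-\frac32\int_\Omega W|\ut|^2drdz.$$
We have $|W|\leq\Lambda/(r\sqrt t)$. The region $r\leq\sqrt t/(6\Lambda)$ thus contributes at most
$\frac14\|\ut/r\|_{L^2(\Omega)}^2$. The rest contributes at most
$$\frac{C\Lambda^9}{\sqrt t}\int\frac{\G(t)^2}{(r^2+\Lambda^2t)^2}dx\leq
\frac{C\Lambda^9}{\sqrt t}\int\frac{\G_0^2}{(r^2+\Lambda^2t)^2}dx.$$
Here we used \eqref{weight} on $[0,t]$, with $k=0$ and the fixed weight $(r^2+\Lambda^2t)^{-2}$. The growth rate at
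time $\tau$ is at most $C((t\tau)^{-1/2}+t^{-1})$. The integral of the last displayed quantity over $t>0$ equals
$C\Lambda^8\|\ut_0\|_{L^2(\Omega)}^2\leq C\Lambda^{10}$. The equation for $\eta$ also gives
$$\frac d{dt}\|\ot\|_{L^1(\Omega)}\leq2\|\ut/r\|_{L^2(\Omega)}\|\pa_z\ut\|_{L^2(\Omega)},$$
and \eqref{crit} follows.

Put $\delta=\Lambda^{-50}$. We test the inequality for $|\eta|$ with a cut-off function of $r$ which vanishes for
$r\leq\delta/2$ and equals $1$ for $r\geq\delta$. By \eqref{crit},
\begin{align*}
\int_{r>\delta}|\ot(t_1)|\,drdz&\leq M+C\int_0^{t_1}\Bigl[\Bigl(\frac\Lambda{\delta\sqrt t}+\frac1{\delta^2}\Bigr)\Lambda^{11}
+\frac1\delta\|\ut\|_{L^2(\Omega)}\|\na\ut\|_{L^2(\Omega)}\Bigr]dt\\
&\leq M+C\Lambda^{12}\sqrt{t_1}/\delta\leq2M.
\end{align*}
For $\bar r\leq\delta$ and $r\geq\sqrt\delta$, \eqref{kernel} gives $|\mathcal K|\leq C\sqrt\delta/D$. In the plane,
convolution with $1/D$ maps $L^1$ into $L^{2,\infty}$. Therefore
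$$\|b(t_1)\|_{L^{2,\infty}(\Omega\cap\{r\geq\sqrt\delta\})}\leq C(M+\sqrt\delta\Lambda^{11})\leq CM,\qquad
\|b(t_1)\|_{L^{2,\infty}(\Omega)}\leq C\Lambda^{11}.$$
A ball of radius $R$ meets each circle around the axis in an arc of length at most $C\min(r,R)$. Also
$|u(t_1)|\leq\Lambda^{66}$. We separate the set where $|b|\leq1/R$, and integrate the distribution function of $b$
between $1/R$ and $\Lambda^{66}$. This gives
$$\int_{\cB_R(x)}|b(t_1)|^2\leq CR+C\bigl(RM^2+\sqrt\delta\Lambda^{22}\bigr)\log\Lambda\leq CRM^2\log\Lambda.$$
Finally, $|\ut(t_1)|\leq\min(1/r,\Lambda^{66})$ implies $\int_{\cB_R(x)}|\ut(t_1)|^2\leq CR\log\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Lambda=M^n$, where $n$ is a large absolute constant, and let $c_0\leq c_1/n$. By \eqref{small} and \eqref{max},
$|\G|\leq c_1/\log\Lambda$. We claim that
\begin{equation}\label{boot}
\sqrt t\,\|u(t)\|_{L^\infty}<\Lambda\qquad\text{for }0<t<T^\star.
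\end{equation}
The left-hand side is continuous and tends to $0$ as $t\to0$. If \eqref{boot} fails, there is a first time at which
equality holds. All the hypotheses are scaling invariant, so we may assume that this time is $1$.

In case (i), Lemma \ref{start} gives \eqref{t1}. In case (ii), \eqref{t1} holds for every small enough $t_1>0$, because
$u(t_1)\to u_0$ in $L^3$ and hence in $\dot M$. We apply Lemma \ref{uloc} on $[t_1,1]$, with $\alpha=CM^2\log\Lambda$ and
with $R$ a large absolute multiple of $\alpha$. Since $M\geq e$, we have $R\leq\Lambda$ for large $n$, and
$$\sup_x\Bigl(\sup_{\frac12\leq t\leq1}\int_{\cB_1(x)}|u|^2+\int_{\frac12}^1\int_{\cB_1(x)}|\na u|^2\Bigr)
\leq CM^4(\log\Lambda)^2\leq\Lambda^{1/20}.$$
Also $|u|\leq2\Lambda$ on $[\frac12,1]$. Thus $\frac18u(1+t/64,x/8)$ satisfies \eqref{H1} and \eqref{H3} with
$B=\Lambda/4$. Proposition \ref{key} gives
$$\Lambda=\|u(1)\|_{L^\infty}\leq8\Lambda^{0.99},$$
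which is false for large $n$. This proves \eqref{boot}, and so $T^\star=\infty$. The last assertion of the theorem
follows from \eqref{crit} by scaling.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} T. Barker and R. Hu, Norm inflation and swirl dynamics for axisymmetric incompressible fluids,
arXiv:2610.33973.
\bibitem{CL} D. Chae and J. Lee, On the regularity of the axisymmetric solutions of the Navier-Stokes equations,
Math. Z. 239 (2002), 645--671.
\bibitem{CFZ} H. Chen, D. Fang and T. Zhang, Regularity of 3D axisymmetric Navier-Stokes equations,
Discrete Contin. Dyn. Syst. 37 (2017), 1923--1939.
\bibitem{GS} Th. Gallay and V. \v Sver\'ak, Remarks on the Cauchy problem for the axisymmetric Navier-Stokes
equations, Confluentes Math. 7 (2015); arXiv:1510.01036.
\bibitem{HL} T. Y. Hou and C. Li, Dynamic stability of the three-dimensional axisymmetric Navier-Stokes equations
with swirl, Comm. Pure Appl. Math. 61 (2008).
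\bibitem{JS} H. Jia and V. \v Sver\'ak, Minimal $L^3$-initial data for potential Navier-Stokes singularities,
SIAM J. Math. Anal. 45 (2013).
\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak
solutions, Math. Z. 187 (1984).
\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, Liouville theorems for the Navier-Stokes
equations and applications, Acta Math. 203 (2009).
\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the
Navier-Stokes equations in the presence of axial symmetry, Zap. Nauchn. Sem. LOMI 7 (1968).
\bibitem{LR} Z. Lei and X. Ren, Quantitative partial regularity of the Navier-Stokes equations and applications,
Adv. Math. 445 (2024).
\bibitem{LeZ} Z. Lei and Q. S. Zhang, Criticality of the axially symmetric Navier-Stokes equations,
Pacific J. Math. 289 (2017), 169--187.
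\bibitem{Le} P. G. Lemari\'e-Rieusset, Recent Developments in the Navier-Stokes Problem, Chapman \& Hall/CRC, 2002.
\bibitem{Liu} Y. Liu, Solving the axisymmetric Navier-Stokes equations in critical spaces (I): the case with small
swirl component, J. Differential Equations 314 (2022).
\bibitem{LZ} Y. Liu and P. Zhang, On the global well-posedness of 3-D axi-symmetric Navier-Stokes system with small
swirl component, arXiv:1702.06279.
\bibitem{Pa} S. Palasek, A logarithmic regularity criterion for the axisymmetric Navier-Stokes equations,
arXiv:2610.29012.
\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the
whole space, J. Appl. Math. Mech. 32 (1968).
\bibitem{Wei} D. Wei, Regularity criterion to the axially symmetric Navier-Stokes equations,
J. Math. Anal. Appl. 435 (2016).
\bibitem{Zh} D. Zhou, A special Hardy estimate in the axisymmetric swirl problem, research draft, arXiv:2610.31435.
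\end{thebibliography}
\end{document}
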